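\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\Db}{\mathcal D^{\mathrm b}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\uCM}{\underline{CM}}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
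\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cro}{cr}

\title[Once-punctured polygons via exchange sequences]{Frozen Jacobian algebras of once-punctured polygons via exchange sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demonet and Luo showed that the frozen Jacobian algebras of the tagged triangulations of a once-punctured $n$-gon are the endomorphism algebras of the cluster tilting Cohen-Macaulay modules over a Gorenstein $K[X]$-order. They also identified the stable category of this order with the cluster category of type $D_n$, and its graded stable category with the derived category. We give a short proof of these results in their full generality. The modules are classified by diagonalizing one matrix, the Calabi-Yau property comes from a trace identity, and the Jacobian relations are read off from three short exact sequences.
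\end{abstract}

\maketitle

\section{Introduction}

Tagged triangulations and their quivers go back to Fomin, Shapiro and Thurston \cite{FST}, and the potentials of triangulated surfaces to Labardini-Fragoso \cite{LF}. Demonet and Luo added frozen vertices for the boundary segments, first for a polygon \cite{DLA} and then for a once-punctured polygon \cite{DL}, and related the resulting algebras to Cohen-Macaulay modules over orders. Our purpose is to give a simpler proof of the three main theorems of \cite{DL}.

Fix a field $K$ and an integer $n\ge2$. Put $R=K[X]$ and $R'=K[X,Y]/(Y(X-Y))$. Let $\Lambda$ be the algebra of $n\times n$ matrices over $R'[X^{-1}]$ whose $(i,j)$ entry lies in
\begin{equation}\label{eq:Lambda}
\Lambda_{ij}=\begin{cases}
X^{-1}(X,Y)&\text{if } j-i=n-1,\\
R'&\text{if } 0\le j-i\le n-2,\\
(X,Y)&\text{if } j-i=-1,\\
(X)&\text{if } j-i\le-2.
\end{cases}
\end{equation}
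An \emph{$R$-order} is an $R$-algebra which is free of finite rank over $R$. A left module over it is \emph{Cohen-Macaulay} if it is free of finite rank over $R$. The order is \emph{Gorenstein} if its $R$-dual is a projective module.

Let $P^*$ be a once-punctured polygon with $n$ vertices. A tagged triangulation $\sigma$ of $P^*$ has a frozen Jacobian algebra $\Gamma_\sigma$ (Definition \ref{def:QP}). This algebra has an idempotent $e_a$ for each side or arc $a$ of $\sigma$, and $e_F$ denotes the sum of those of the sides.

\begin{theorem}[Corollaries \ref{cor:CY} and \ref{cor:order}]\label{thm:A}
For every $\sigma$, the algebra $\Gamma_\sigma$ is an $R$-order and $e_F\Gamma_\sigma e_F\cong\Lambda$. The order $\Lambda$ is Gorenstein.
\end{theorem}

\begin{theorem}[Theorems \ref{thm:class}, \ref{thm:ct}, \ref{thm:end}, \ref{thm:cluster}, Corollaries \ref{cor:CY}, \ref{cor:order}]\label{thm:B}\
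\begin{enumerate}
\item Up to isomorphism, the $\Lambda$-module $e_F\Gamma_\sigma e_a$ is the same for all $\sigma$ containing $a$. This gives a bijection from the sides and tagged arcs of $P^*$ to the isomorphism classes of indecomposables of $\CM\Lambda$, under which the sides correspond to the projectives. The map $\sigma\mapsto T_\sigma=e_F\Gamma_\sigma$ is a bijection from the tagged triangulations to the isomorphism classes of basic cluster tilting objects.
\item We have $\End_\Lambda(T_\sigma)\cong\Gamma_\sigma^\op$.
\item The stable category $\uCM\Lambda$ is $2$-Calabi-Yau.
\item For $K$ perfect, $\uCM\Lambda$ is triangle equivalent to the cluster category $\mathcal C(KQ)$ of a quiver $Q$ of type $D_n$.
\end{enumerate}
\end{theorem}

Grade $\Lambda$ by giving degree $1$ to $X$ and $Y$ in each entry.

\begin{theorem}[Theorem \ref{thm:graded}]\label{thm:C}
Every $T_\sigma$ has a grading which makes it a tilting object of $\uCM^\ZZ\Lambda$, and $\uCM^\ZZ\Lambda$ is triangle equivalent to $\Db(KQ)$.
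\end{theorem}

The proof in \cite{DL} first determines $\Gamma_\sigma$ and its centre by a study of paths and an induction on $n$. It then classifies the modules by successive reductions of a cycle of matrices, and obtains their extensions from Auslander-Reiten sequences and duality.

We begin with the modules instead. We view them as graded free $K[x]$-modules with one operator $y$ satisfying $y^2=x^{n-1}y$. Their classification is then a Smith normal form, and their extension groups are obtained by counting dimensions. The Calabi-Yau property expresses that the commutator with $y$ is skew-adjoint for the trace. Finally, at each arc, the matrix of second derivatives of the potential is the map that splices the two exchange sequences. Together with a similar remark for the sides, this gives Theorem \ref{thm:B}(2) for all triangulations at once, and Theorem \ref{thm:A} follows.

\begin{remark}
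Several ingredients come from earlier work. The description of $\Lambda$ by a graded curve singularity appears in \cite[\S3.4]{DL}, where it serves only for the Calabi-Yau property. Jensen, King and Su \cite{JKS} use such a description for Grassmannians. Our exact sequences are among those listed in \cite{DL}, our weight is the $\theta$-length of that paper, and Section \ref{sec:graded} is a shortened form of the argument of \cite[\S4]{DL}. Schiffler \cite{Sch} proved that extensions count crossings in the cluster category of type $D_n$. Treating two parallel tagged arcs as one loop is customary, see \cite{FST,QZ}. The pairing in Subsection \ref{ss:CY} is an elementary form of the Kapustin-Li pairing (see \cite{Mu}), and the argument resembles that of Crawley-Boevey for preprojective algebras \cite{CB}. The idea of recognizing a Jacobian algebra from spliced exchange sequences is due to Buan, Iyama, Reiten and Smith \cite{BIRS}.

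Related descriptions of endomorphism algebras are given in \cite{BKM} for Postnikov diagrams and in \cite{BPV} for their quotients by rotations. General results on tilting objects and cluster categories for Gorenstein rings can be found in \cite{BIY,HI}. We use none of these.
\end{remark}

Apart from standard facts, we rely on the combinatorics of tagged triangulations \cite{FST} and on two general recognition theorems, stated as Theorems \ref{thm:KR} and \ref{thm:Ke}. They are used in \cite{DL} for the same final steps.

Section \ref{sec:QP} describes the quivers with potential in coordinates. Section \ref{sec:CM} deals with $\CM\Lambda$, Section \ref{sec:end} with the endomorphism algebras and Section \ref{sec:graded} with the graded stable category.

\section{Ice quivers with potential in coordinates}\label{sec:QP}

\subsection{Arcs and their lifts}

Number the vertices $P_i$ ($i\in\ZZ/n\ZZ$) anticlockwise. An \emph{edge} is a side or a tagged arc. We work on the universal cover of $P^*$, using the \emph{symbols}
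\[
(i,j)\quad(i,j\in\ZZ,\ 0<j-i\le n)\qquad\text{and}\qquad(i,+),\ (i,-)\quad(i\in\ZZ).
\]
The symbol $(i,j)$ represents the curve that follows the boundary anticlockwise from $P_i$ to $P_j$. It is a \emph{side} if $j-i=1$, a \emph{chord} if $1<j-i<n$ and a \emph{loop} if $j-i=n$. The \emph{radii} $(i,+)$ and $(i,-)$ represent the plain and the notched arc from $P_i$ to the puncture.

We write $a'$ for the symbol obtained by adding $n$ to the integer entries of $a$, and call the elements of the orbit of $a$ under this bijection its \emph{translates}. Edges correspond to orbits of symbols other than loops. The elements of such an orbit are the \emph{lifts} of the edge. We say that
\begin{itemize}
\item $(i,j)$ and $(k,l)$ \emph{cross} if $i<k<j<l$ or $k<i<l<j$;
\item $(i,j)$ and $(k,\pm)$ cross if $i<k<j$;
\item $(i,+)$ and $(k,-)$ cross if $k<i<k+n$.
\end{itemize}
Let $\cro(a,b)=\cro(b,a)$ be the number of translates of $b$ that cross $a$. Two edges are compatible in the sense of \cite[Definition 7.4]{FST} exactly when $\cro(a,b)=0$. A \emph{tagged triangulation} is a maximal set of pairwise compatible edges. In particular it contains the sides.

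\subsection{The frozen Jacobian algebra of a triangulation}

We transcribe the construction of \cite[\S2.2]{DL}. If all radii of $\sigma$ are notched, its quiver with potential is that of the triangulation with the opposite tags. So let $\sigma$ have a plain radius. By \cite[\S7]{FST} there are two possibilities.
\begin{itemize}
\item[(a)] There are at least two radii in $\sigma$, and all are plain.
\item[(b)] The radii of $\sigma$ are $(p,+)$ and $(p,-)$ for some $p$. They lie in a digon bounded by $(p,q)$ and $(q,p+n)$. We regard the digon as a triangle whose third side is the loop $(p,p+n)$, and let this loop stand for the pair of radii.
\end{itemize}
Each triangle then lifts to a triple $(p,q,s)$ with sides $(p,q)$, $(p,s)$ and $(q,s)$. Here either $s$ is an integer, or $s=+$ and we are in case (a). Paths are composed from left to right.

\begin{definition}\label{def:QP}
The vertices of the quiver $Q'_\sigma$ are the edges of $\sigma$, and the sides are \emph{frozen}. Each triangle $(p,q,s)$ gives a cycle of \emph{internal} arrows, and each vertex $P_q$ gives an \emph{external} arrow:
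\begin{equation}\label{eq:arrows}
(p,q)\xrightarrow{1}(p,s)\xrightarrow{1}(q,s)\xrightarrow{\ep_+}(p,q)',
\qquad\quad (q-1,q)\xrightarrow{1}(q,q+1).
\end{equation}
The labels will be used in Section \ref{sec:end}. An arrow to or from a loop stands for the sum of two arrows, one for each radius.

Let $p_1<\dots<p_k=q-1$ and $q+1=r_1<\dots<r_l$ be the integers joined to $q$ by lifts of sides and chords of $\sigma$. The cycle around $P_q$ is
\begin{equation}\label{eq:cycle}
C_q:\quad(p_1,q)\xrightarrow{1}\cdots\xrightarrow{1}(p_k,q)\xrightarrow{1}(q,r_1)\xrightarrow{1}\cdots\xrightarrow{1}(q,r_l)\dashrightarrow(p_1,q)'.
\end{equation}
If no radius of $\sigma$ ends at $P_q$, the dashed step is the arrow labelled $\ep_+$ in the triangle $(p_1,q,r_l)$. Otherwise it is the path of length two through $(q,+)$. In case (a), the arrows between radii form a cycle $C_+$. In case (b), we put $C_+=0$. The potential is
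\[
W'_\sigma=\sum(\text{cycles of the triangles})-\sum_{q=1}^nC_q-C_+ .
\]
To obtain $(Q_\sigma,W_\sigma)$, delete the external arrow and the term $C_q$ at each $P_q$ which meets no arc of $\sigma$. The \emph{frozen Jacobian algebra} $\Gamma_\sigma$ is the quotient of $KQ_\sigma$ by the cyclic derivatives $\partial_\beta W_\sigma$, for all arrows $\beta$ with at least one end not frozen.
\end{definition}

As observed in \cite{DL}, we also have
\begin{equation}\label{eq:Gamma}
\Gamma_\sigma\cong KQ'_\sigma/J,\qquad J=\langle\partial_\beta W'_\sigma\mid\beta\text{ internal}\rangle .
\end{equation}
Indeed, an internal arrow $\eta$ joins two frozen vertices exactly when it lies at a vertex $P_q$ meeting no arc. Then $C_q=\zeta\eta$, where $\zeta$ is the deleted arrow. The relation $\partial_\eta W'_\sigma=\partial_\eta W_\sigma-\zeta$ eliminates $\zeta$, which occurs in no other relation.

\section{Cohen-Macaulay modules over $\Lambda$}\label{sec:CM}

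\subsection{The modules attached to symbols}

Let $B=K[x]$ and $\widetilde S=B[x^{-1}]\times B[x^{-1}]$, with primitive idempotents $\ep_+$ and $\ep_-$. We grade $\widetilde S$ by $\deg x=1$ and put
\[
y=x^{n-1}\ep_+,\qquad z=x^{n-1}\ep_-=x^{n-1}-y,\qquad S=B\oplus By\cong K[x,y]/(yz).
\]
We embed $R'$ in $S$ by $X=x^n$ and $Y=xy=X\ep_+$.

Let $S_{\bar d}$ be the part of $S$ in degrees congruent to $d$ modulo $n$. For $1\le i,j\le n$, in the four cases of \eqref{eq:Lambda}, the space $x^{i-j}S_{\overline{j-i}}$ is respectively
\[
R\oplus R\ep_+,\qquad R\oplus XR\ep_+,\qquad XR\oplus XR\ep_+,\qquad XR\oplus X^2R\ep_+ .
\]
In each case this is $\Lambda_{ij}$. Hence $\Lambda\cong(S_{\overline{j-i}})_{i,j}$, and a $\Lambda$-module is the same thing as a $\ZZ/n\ZZ$-graded $S$-module $M$, the $i$-th diagonal idempotent $e_i$ cutting out the degree $-i$. Likewise, graded $\Lambda$-modules are $\ZZ$-graded $S$-modules, by $(e_iM)_k=M_{kn-i}$. We make these identifications from now on, and write $\Hom_\ZZ$ and $\Ext^1_\ZZ$ for morphisms and extensions in the category $\CM^\ZZ\Lambda$ of graded Cohen-Macaulay modules.

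To each symbol $a$ we attach a $\ZZ$-graded $S$-submodule $M_a$ of $\widetilde S$:
\begin{align*}
M_{i,\pm}&=x^{-i}B\ep_\pm,\\
M_{i,j}&=x^{-i}B\oplus x^{n-j}B\ep_+=\{f\ep_++g\ep_-\mid f,g\in x^{-i}B,\ f-g\in x^{n-j}B\}.
\end{align*}
A side gives the projective module $M_{i,i+1}=x^{-i}S$, which is $\Lambda e_i$ as a $\Lambda$-module. A loop gives $M_{i,i+n}=M_{i,+}\oplus M_{i,-}$. We have $M_{a'}=X^{-1}M_a$, so multiplication by $X$ identifies $M_{a'}$ with $M_a$ in $\CM\Lambda$, and
\begin{equation}\label{eq:cover}
\Hom_\Lambda(M_a,M_b)=\bigoplus_c\Hom_\ZZ(M_a,M_c),\qquad
\Ext^1_\Lambda(M_a,M_b)=\bigoplus_c\Ext^1_\ZZ(M_a,M_c),
\end{equation}
where $c$ runs over the translates of $b$.

Exchanging $\ep_+$ and $\ep_-$ defines an automorphism of $S$. Twisting by it fixes each $M_{i,j}$ and exchanges $M_{i,+}$ with $M_{i,-}$. We call this the \emph{tag symmetry}. Below, $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise.

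\begin{lemma}\label{lem:hom}
We have $\dim\Hom_\ZZ(M_{i,j},M_{k,l})=[i\le k][j\le l]+[i+n\le l]$. There is no nonzero morphism between radii with opposite tags.
\end{lemma}

\begin{proof}
After inverting $x$, a morphism of degree zero is the multiplication by some $\lambda\ep_++\mu\ep_-$ with $\lambda,\mu\in K$. The values $\lambda=\mu\ne0$ are allowed if and only if $M_{i,j}\subset M_{k,l}$, that is, $i\le k$ and $j\le l$. If $\lambda\neq\mu$, the image of $x^{-i}$ lies in $M_{k,l}$ only if $i+n\le l$. Conversely, if $i+n\le l$, then $M_{i,j}\subset M_{i,i+n}\subset M_{k,l}$, and all $\lambda,\mu$ are allowed. The last assertion follows from $\ep_+\ep_-=0$.
\end{proof}

Put $|(i,j)|=i+j$ and $|(i,\pm)|=2i+n$, and give the summand $\Hom_\ZZ(M_a,M_c)$ of \eqref{eq:cover} the \emph{weight} $|c|-|a|$. Weights add under composition. Viewing radii as summands of loops, we deduce from Lemma \ref{lem:hom}:
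\begin{equation}\label{eq:weight}
\parbox{0.85\textwidth}{between modules attached to edges, all weights are nonnegative, and the morphisms of weight $0$ are the scalar endomorphisms.}
\end{equation}

A map between modules $M_a$ which is labelled $\lambda\in\{1,\ep_+,\ep_-\}$ will mean the multiplication by $\lambda$, \emph{followed by the multiplication by $\ep_\pm$ when the target is a radius $M_{i,\pm}$}.

\begin{lemma}\label{lem:seq}
Let $p\le q\le r$ be integers, and let $s$ be $+$ or an integer with $s\ge r$. Each of the following sequences is exact whenever its terms are defined:
\begin{gather}
0\to M_{p,r}\xrightarrow{\sm{1\\-1}}M_{p,s}\oplus M_{q,r}\xrightarrow{\sm{1&1}}M_{q,s}\to0,\tag{I}\label{I}\\
0\to M_{q,s}\xrightarrow{\sm{1\\-\ep_+}}M_{r,s}\oplus M_{(p,q)'}\xrightarrow{\sm{\ep_+&1}}M_{(p,r)'}\to0,\tag{II}\label{II}\\
0\to M_{q-n,\mp}\xrightarrow{1}M_{p,q}\xrightarrow{\ep_\pm}M_{p,\pm}\to0.\tag{III}\label{III}
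\end{gather}
\end{lemma}

\begin{proof}
The second description of $M_{p,q}$ gives \eqref{III}. In particular $\ep_+M_{q,s}=M_{q,+}\subset M_{(p,q)'}$. The other two sequences come from the commutative squares
\[
\begin{CD}M_{p,r}@>>>M_{q,r}\\@V1VV@VV1V\\M_{p,s}@>>>M_{q,s}\end{CD}
\qquad\qquad
\begin{CD}M_{q,s}@>>>M_{r,s}\\@V{\ep_+}VV@VV{\ep_+}V\\M_{(p,q)'}@>>>M_{(p,r)'}\end{CD}
\]
whose rows are inclusions. It suffices to see that the vertical maps identify the cokernels of the rows. Each cokernel has a basis consisting of the elements $x^{-m}$, or of the elements $x^{-m}\ep_+$, where $p<m\le q$ in the first square and $q<m\le r$ in the second. The vertical maps match these bases.
\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:class}
The modules $M_a$ attached to the edges of $P^*$ are indecomposable. Every object of $\CM\Lambda$ is a direct sum of such modules, with unique multiplicities. The module $M_a$ is projective if and only if $a$ is a side. Every object of $\CM^\ZZ\Lambda$ is a direct sum of modules attached to lifts of edges.
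\end{theorem}

\begin{proof}
We first show that a graded $B$-module $M$ which is free of finite rank over $R$ has a homogeneous $B$-basis. This is standard for $\ZZ$-gradings. For a $\ZZ/n\ZZ$-grading, the submodules $x^dM_{-d}$ ($0\le d<n$) of $M_0$ define a flag in $M_0/XM_0$. A change of basis with entries in $K$ gives an $R$-basis of $M_0$ whose reduction is adapted to this flag. Dividing each basis vector by the highest possible power of $x$ gives a homogeneous $B$-basis of $M$.

Now let $M$ lie in $\CM\Lambda$ or in $\CM^\ZZ\Lambda$, and let $N$ be the kernel of $z$ on $M$. Both $N$ and $M/N$ are torsion-free, and $yM\subset N$. So $M$ has a homogeneous basis $(u_g,v_h)$, where the $v_h$ span $N$, such that
\[
yu_g=\sum_hc_{gh}v_h,\qquad yv_h=x^{n-1}v_h .
\]
Replacing $u_g$ by $u_g-fv_h$ subtracts $fx^{n-1}$ from $c_{gh}$. As $c_{gh}\in B$ is homogeneous, we can thus make every entry a scalar multiple of some $x^m$ with $m\le n-2$. A nonzero entry with least exponent divides all the others. We clear its row and column by homogeneous changes of basis among the $u_g$ and among the $v_h$, and repeat both steps on the remaining matrix.

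This splits $M$ into summands of three kinds: $Bv$ with $zv=0$; $Bu$ with $yu=0$; and $Bu\oplus Bv$ with $zv=0$ and $yu=x^mv$, where $0\le m\le n-2$. If the first generator has degree $-i$, these are $M_{i,+}$, $M_{i,-}$ and $M_{i,i+m+1}$.

By \eqref{eq:weight}, the algebra $\End_\Lambda(M_a)$ is nonnegatively graded with $K$ in weight $0$. So it has no idempotents other than $0$ and $1$. Again by \eqref{eq:weight}, the multiplicity of $M_a$ in a decomposition of $M$ is the rank of the pairing
\[
\Hom_\Lambda(M,M_a)\times\Hom_\Lambda(M_a,M)\to\End_\Lambda(M_a)\to K,
\]
and is therefore unique. The claim on projectives follows, since $\Lambda\cong\bigoplus_{i=1}^nM_{i,i+1}$.
\end{proof}

\subsection{Extensions and cluster tilting objects}

Special cases of \eqref{II} and \eqref{III} have a projective middle term:
\begin{equation}\label{eq:syz}
\begin{gathered}
0\to M_{i+1-n,\,j+1-n}\to M_{j-n,\,j+1-n}\oplus M_{i,i+1}\to M_{i,j}\to0,\\
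0\to M_{i+1-n,\mp}\to M_{i,i+1}\to M_{i,\pm}\to0.
\end{gathered}
\end{equation}
We denote by $a_1$ the first entry of a symbol $a$.

\begin{proposition}\label{prop:ext}
For all symbols $a$ and $b$, we have $\dim\Ext^1_\Lambda(M_a,M_b)=\cro(a,b)$. Moreover, $\Ext^1_\ZZ(M_a,M_b)=0$ unless $0<a_1-b_1<n$.
\end{proposition}

\begin{proof}
Write $E(a,b)=\dim\Ext^1_\ZZ(M_a,M_b)$. Apply $\Hom_\ZZ(-,M_{k,l})$ to the first sequence of \eqref{eq:syz}. By Lemma \ref{lem:hom},
\begin{align*}
E((i,j),(k,l))={}&\bigl([i\le k][j\le l]+[i+n\le l]\bigr)+\bigl([i<k+n][j<l+n]+[i<l]\bigr)\\
&-\bigl([i\le k]+[i+n\le l]\bigr)-\bigl([j\le k+n]+[j\le l]\bigr)\\
={}&\bigl([k<i][l<j]-[l\le i]\bigr)+\bigl([i<k+n][j<l+n]-[j\le k+n]\bigr)\\
={}&[k<i<l<j]+[i<k+n<j<l+n].
\end{align*}
If one of the two symbols is a loop, its two radii contribute equally, by the tag symmetry. Halving the formula gives
\[
E((i,\pm),(k,l))=[k<i<l],\qquad E((i,j),(k,\pm))=[i<k+n<j].
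\]
For two radii with the same tag, the second sequence of \eqref{eq:syz} and Lemma \ref{lem:hom} give $E=0$. Hence
\[
E((i,\pm),(k,\mp))=E((i,\pm),(k,k+n))=[k<i<k+n].
\]
In all cases $E\neq0$ forces $0<i-k<n$. Summing over the translates of $b$ gives $\cro(a,b)$.
\end{proof}

An object $T$ of $\CM\Lambda$ is \emph{cluster tilting} if each of the conditions $\Ext^1_\Lambda(T,M)=0$ and $\Ext^1_\Lambda(M,T)=0$ on $M\in\CM\Lambda$ is equivalent to $M\in\add T$.

\begin{theorem}\label{thm:ct}
The map $\sigma\mapsto T_\sigma:=\bigoplus_{a\in\sigma}M_a$ is a bijection from the tagged triangulations to the isomorphism classes of basic cluster tilting objects of $\CM\Lambda$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:class}, basic objects correspond to sets of edges. By Proposition \ref{prop:ext}, a set gives a cluster tilting object if and only if it is a maximal set of pairwise compatible edges.
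\end{proof}

\subsection{The Calabi-Yau property}\label{ss:CY}

\begin{proposition}\label{prop:CY}
For $M,N\in\CM\Lambda$, there is a bifunctorial perfect pairing of finite-dimensional spaces $\Ext^1_\Lambda(M,N)\times\Ext^1_\Lambda(N,M)\to K$.
\end{proposition}

\begin{proof}
For $t\in\ZZ/n\ZZ$, let $H_t(M,N)$ be the free $R$-module of $B$-linear maps $M\to N$ of degree $t$. Define
\[
d=d_{M,N}\colon H_0(M,N)\to H_{-1}(M,N),\qquad d(f)=yf-fy .
\]
An extension of $M$ by $N$ splits as a sequence of graded $B$-modules. So it is given by letting $y$ act on $N\oplus M$ as $\sm{y&f\\0&y}$, with $f\in H_{-1}(M,N)$. The relation $yz=0$ reads $yf=fz$, and changing the splitting changes $f$ by an element of the image of $d$.

If $yf=fz$, then also $fy=zf$, and therefore
\[
d\bigl(x^2(y-z)f\bigr)=x^2(y-z)^2f=X^2f .
\]
Conversely, if a nonzero $R$-multiple of $f$ lies in the image of $d$, then $yf=fz$, since $N$ is torsion-free. Thus $\Ext^1_\Lambda(M,N)$ is the torsion submodule of $\coker d_{M,N}$, and it is killed by $X^2$.

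The pairing $H_t(M,N)\times H_{-1-t}(N,M)\to R$ given by $(f,g)\mapsto x^{1-n}\tr_B(fg)$ is perfect. Indeed, homogeneous bases reduce this to rank one, where for $0\le t<n$ the two sides are generated by $x^t$ and $x^{n-1-t}$. The identity
\[
\tr\bigl((yf-fy)g\bigr)=-\tr\bigl(f(yg-gy)\bigr)
\]
says that the transpose of $d_{M,N}$ is $-d_{N,M}$.

Now let $d\colon U\to V$ be any map of free $R$-modules of finite rank such that the torsion of $\coker d$ is killed by a power of $X$. Let $v\in V$ and $\xi\in U^*$ represent torsion elements of $\coker d$ and $\coker d^*$. Write $v=d(u)$ with $u\in U[X^{-1}]$, and take the coefficient of $X^{-1}$ in $\xi(u)$. Putting $d$ in Smith normal form shows that this is a well-defined perfect pairing between the two torsion modules.

In our case it sends $(f,g)$ to the coefficient of $x^{2n-3}$ in $\tr((y-z)fg)$. It is bifunctorial because the trace is cyclic and morphisms commute with $y-z$.
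\end{proof}

\begin{corollary}\label{cor:CY}
The order $\Lambda$ is Gorenstein, the categories $\CM\Lambda$ and $\CM^\ZZ\Lambda$ are Frobenius, and $\uCM\Lambda$ is Hom-finite and $2$-Calabi-Yau.
\end{corollary}

\begin{proof}
The exact duality $\Hom_R(-,R)$ shows that both categories have enough injectives, and that $\Hom_R(\Lambda,R)$ is injective in $\CM\Lambda$. By Proposition \ref{prop:CY}, an object of $\CM\Lambda$ is injective if and only if it is projective. So $\Lambda$ is Gorenstein, and both categories are Frobenius. Finally, $\uHom_\Lambda(M,N)=\Ext^1_\Lambda(M,N[-1])$ is dual to $\Ext^1_\Lambda(N[-1],M)=\uHom_\Lambda(N,M[2])$.
\end{proof}

\section{Frozen Jacobian algebras are endomorphism algebras}\label{sec:end}

\subsection{Statement and consequences}

\begin{theorem}\label{thm:end}
For every tagged triangulation $\sigma$, there is an isomorphism $\Gamma_\sigma\cong\End_\Lambda(T_\sigma)^\op$ which sends $e_a$ to the projection onto $M_a$.
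\end{theorem}

The proof is given in Subsection \ref{ss:proof}.

\begin{corollary}\label{cor:order}
The algebra $\Gamma_\sigma$ is an $R$-order, and $e_F\Gamma_\sigma e_F\cong\Lambda$ as $R$-algebras. Under this isomorphism, $e_F\Gamma_\sigma e_a\cong M_a$ for $a\in\sigma$, and $e_F\Gamma_\sigma\cong T_\sigma$.
\end{corollary}

\begin{proof}
The algebra $\End_\Lambda(T_\sigma)$ is an $R$-subalgebra of $\End_R(T_\sigma)$, so it is an order. The idempotent $e_F$ projects onto the summand $\Lambda$ of $T_\sigma$. Hence $e_F\Gamma_\sigma e_F\cong\End_\Lambda(\Lambda)^\op=\Lambda$ and $e_F\Gamma_\sigma e_a\cong\Hom_\Lambda(\Lambda,M_a)=M_a$.
\end{proof}

Let $\sigma_0$ be the triangulation with arcs $(1,3),\dots,(1,n),(1,+),(1,-)$. The arrows between these arcs are $(1,3)\to\dots\to(1,n)\to(1,\pm)$. They form a quiver $Q$ of type $D_n$, where $D_2=A_1\times A_1$ and $D_3=A_3$. As $Q$ has no oriented cycle, every term of the potential passes through a frozen vertex. So all relations vanish modulo $e_F$, and
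\begin{equation}\label{eq:fan}
\uEnd_\Lambda(T_{\sigma_0})^\op\cong\Gamma_{\sigma_0}/(e_F)\cong KQ.
\end{equation}

\begin{theorem}[Keller and Reiten {\cite[\S2.1]{KR}}]\label{thm:KR}
Let $K$ be perfect, and let $\mathcal E$ be a $K$-linear Frobenius category with split idempotents whose stable category $\underline{\mathcal E}$ is Hom-finite and $2$-Calabi-Yau. If $\underline{\mathcal E}$ has a cluster tilting object $T$ with $\End(T)^\op\cong KQ$ for an acyclic quiver $Q$, then $\underline{\mathcal E}$ is triangle equivalent to $\mathcal C(KQ)$.
\end{theorem}

Theorem \ref{thm:ct}, Corollary \ref{cor:CY} and \eqref{eq:fan} verify these hypotheses for $\CM\Lambda$, which proves the following.

\begin{theorem}\label{thm:cluster}
If $K$ is perfect, then $\uCM\Lambda$ is triangle equivalent to $\mathcal C(KQ)$.
\end{theorem}

Recall that, up to equivalence, neither $\Db(KQ)$ nor $\mathcal C(KQ)$ depends on the orientation of the Dynkin quiver $Q$.

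\subsection{Proof of Theorem \ref{thm:end}}\label{ss:proof}

By the tag symmetry we may assume that $\sigma$ has a plain radius. Put $T=T_\sigma$ and $A=\End_\Lambda(T)^\op$, so that $Ae_b=\Hom_\Lambda(T,M_b)$. By \eqref{eq:weight}, the weight is a nonnegative grading of $A$, with $A_0=\bigoplus_{a\in\sigma}Ke_a$. Let $A_{>0}$ be the part of positive weight.

The labels in \eqref{eq:arrows} define morphisms between the corresponding modules, and hence an algebra homomorphism $\phi\colon KQ'_\sigma\to A$. The convention on loops agrees with $M_{p,p+n}=M_{p,+}\oplus M_{p,-}$. Give each arrow the weight of its image, which is positive. Every term of $W'_\sigma$ lifts to a path from some symbol $a$ to $a'$, and so has weight $2n$. Thus the ideal $J$ of \eqref{eq:Gamma} is homogeneous. From \eqref{eq:cycle} we read off the following rule:
\begin{equation}\label{eq:rule}
\parbox{0.85\textwidth}{a subpath of $C_q$ acts by $1$ if it consists of solid arrows, and by $\ep_+$ otherwise; a subpath of $C_+$ acts by $\ep_+$.}
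\end{equation}
Note that the labels $1$ and $\ep_+$ denote the same map if the source or the target is a plain radius.

Fix $b\in\sigma$. Let $\alpha\colon a\to b$ run over the arrows ending at $b$, and $\beta\colon b\to c$ over the internal arrows starting at $b$. The relations ending at $b$ are the $\partial_\beta W'_\sigma$, and we write them as $\partial_\beta W'_\sigma=\sum_\alpha w_{\beta\alpha}\alpha$. Consider the maps
\[
V=\bigoplus_\beta M_c\xrightarrow{\ g=(\phi(w_{\beta\alpha}))\ }U=\bigoplus_\alpha M_a\xrightarrow{\ f=(\phi(\alpha))\ }M_b .
\]

\begin{proposition}\label{prop:key}
We have $fg=0$, and the induced sequence
\begin{equation}\label{eq:presA}
\Hom_\Lambda(T,V)\to\Hom_\Lambda(T,U)\to A_{>0}\,e_b\to0
\end{equation}
is exact.
\end{proposition}

\begin{proof}
Suppose first that $b$ is an arc. We claim that there are a symbol $b^*$ with $\sum_{a\in\sigma}\cro(a,b^*)=1$ and exact sequences of $\Lambda$-modules
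\begin{equation}\label{eq:exch}
0\to M_b\to V\xrightarrow{\pi}M_{b^*}\to0,\qquad
0\to M_{b^*}\xrightarrow{\iota}U\xrightarrow{f}M_b\to0
\end{equation}
such that $g=\iota\pi$.

Unless $b$ is a radius in a digon, its two adjacent triangles form on the universal cover a quadrilateral with vertices $p<q<r$ and $s$, where $s>r$ or $s=+$. Then $b$ is one of the diagonals $(q,s)$ and $(p,r)$. Let $b^*$ be the other one, which may be a loop. It crosses $b$ and no other lift of an edge of $\sigma$. In the relations below, the first term comes from a triangle. The second comes from the indicated cycle, and its label is given by \eqref{eq:rule}. A relation starting at a loop is the sum of the relations starting at its two radii.

\smallskip
\emph{Case 1: $b=(q,s)$.} The triangles are $(p,q,s)$ and $(q,r,s)$, so $f$ is the surjection in \eqref{I}. The relations are
\begin{gather*}
\bigl((p,q)\xrightarrow{1}(p,s)\to b\bigr)-\bigl((p,q)\xrightarrow[C_q]{1}(q,r)\to b\bigr),\\
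\bigl((r,s)\xrightarrow{\ep_+}(q,r)'\to b'\bigr)-\bigl((r,s)\xrightarrow[C_s]{\ep_+}(p,s)'\to b'\bigr).
\end{gather*}
Hence $g$ is the composite
\[
M_{r,s}\oplus M_{(p,q)'}\xrightarrow{\sm{-\ep_+&1}}M_{(p,r)'}\cong M_{p,r}\xrightarrow{\sm{1\\-1}}M_{p,s}\oplus M_{q,r}.
\]
The first map is the surjection in \eqref{II}, up to a sign on one summand. The last is the injection in \eqref{I}.

\smallskip
\emph{Case 2: $b=(p,r)$.} The triangles are $(p,q,r)$ and $(p,r,s)$, so $f$ is the surjection in \eqref{II}. The relations are
\begin{gather*}
\bigl((p,s)\xrightarrow{1}(r,s)\to b'\bigr)-\bigl((p,s)\xrightarrow[C_p]{\ep_+}(p,q)'\to b'\bigr),\\
\bigl((q,r)\xrightarrow{\ep_+}(p,q)'\to b'\bigr)-\bigl((q,r)\xrightarrow[C_r]{1}(r,s)\to b'\bigr).
\end{gather*}
Hence $g$ is the composite
\[
M_{p,s}\oplus M_{q,r}\xrightarrow{\sm{1&-1}}M_{q,s}\xrightarrow{\sm{1\\-\ep_+}}M_{r,s}\oplus M_{(p,q)'},
\]
and we conclude in the same way, with \eqref{I} and \eqref{II} interchanged.

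\smallskip
\emph{Case 3: $b=(p,\pm)$ lies in the digon $(p,q,p+n)$.} Let $b^*=(q,\mp)$. Then $\cro(b,b^*)=1$, and $b^*$ is compatible with the other edges of $\sigma$. One arrow ends at $b$ and one starts there, so the two maps are
\[
M_{q,p+n}\xrightarrow{\ g\ }M_{(p,q)'}\xrightarrow{f=\ep_\pm}M_{b'} .
\]
If $b$ is notched, only the triangle contributes to the relation, and $g=\ep_+$. If $b$ is plain, $C_p$ contributes as well, and $g=\ep_+-1=-\ep_-$. So $g=\ep_\mp$ up to sign. By \eqref{III}, the map $g$ has kernel $M_b$ and image $M_{q,\mp}$, while $f$ is onto with kernel $M_{q,\mp}$. This proves the claim.

\smallskip
Apply $\Hom_\Lambda(T,-)$ to \eqref{eq:exch}. Since $\Ext^1_\Lambda(T,M_b)=0$, the map $\Hom_\Lambda(T,\pi)$ is onto, so \eqref{eq:presA} is exact in the middle. Since $\Ext^1_\Lambda(T,U)=0$, the image of $\Hom_\Lambda(T,f)$ has codimension $\dim\Ext^1_\Lambda(T,M_{b^*})$ in $Ae_b$. This number is $1$ by Proposition \ref{prop:ext}. The image is contained in $A_{>0}\,e_b$, and so equals it.

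\smallskip
Suppose now that $b=(q,q+1)$ is a side. The part of $M_b=x^{-q}S$ in degrees greater than $-q$ is $N=M_{q-1,q+1}$. A graded morphism from an indecomposable $M_a$ to $M_b$ whose image is not in $N$ is onto. It then splits, so it is an isomorphism. Therefore $A_{>0}\,e_b=\Hom_\Lambda(T,N)$.

The triangle containing $b$ is $(p,q,q+1)$ or $(q,q+1,s)$. The only relation ending at $b$ is, respectively,
\begin{gather*}
\bigl((p,q)\xrightarrow{1}(p,q+1)\to b\bigr)-\bigl((p,q)\xrightarrow[C_q]{1}(q-1,q)\to b\bigr)\\
\text{or}\quad\bigl((q,s)\xrightarrow{1}(q+1,s)\to b'\bigr)-\bigl((q,s)\xrightarrow[C_q]{\ep_+}(q-1,q)'\to b'\bigr).
\end{gather*}
So $0\to V\xrightarrow{g}U\xrightarrow{f}N\to0$ is the sequence \eqref{I} for the quadruple $(p,q-1,q,q+1)$, or the sequence \eqref{II} for $(q-1,q,q+1,s)$. It stays exact under $\Hom_\Lambda(T,-)$, because $\Ext^1_\Lambda(T,V)=0$.
\end{proof}

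The last step is a graded form of \cite[Proposition 3.3]{BIRS}.

\begin{proof}[Proof of Theorem \ref{thm:end}]
Since $fg=0$ for every $b$, the map $\phi$ kills $J$. It induces a graded homomorphism $\Gamma=\Gamma_\sigma\to A$, which is bijective in weight $0$. We have
\[
(KQ'_\sigma)_{>0}\,e_b=\bigoplus_\alpha KQ'_\sigma\,\alpha,\qquad
Je_b=\sum_\alpha J\alpha+\sum_\beta KQ'_\sigma\,\partial_\beta W'_\sigma .
\]
So the upper row of the commutative diagram
\[
\begin{CD}
\bigoplus_\beta\Gamma e_c@>{(w_{\beta\alpha})}>>\bigoplus_\alpha\Gamma e_a@>{(\alpha)}>>\Gamma_{>0}\,e_b@>>>0\\
@VVV@VVV@VVV\\
\bigoplus_\beta Ae_c@>>>\bigoplus_\alpha Ae_a@>>>A_{>0}\,e_b@>>>0
\end{CD}
\]
is exact. The lower row is \eqref{eq:presA}. Let $m>0$, and assume that $\Gamma\to A$ is bijective in weights less than $m$. Take the homogeneous part of the diagram whose third column has weight $m$. Arrows and relations have positive weight, so its first two vertical maps are bijective. Hence so is the third. This holds for every $b$, and the theorem follows by induction on $m$.
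\end{proof}

\section{Graded Cohen-Macaulay modules}\label{sec:graded}

An object $T$ of a triangulated category is \emph{tilting} if $\Hom(T,T[m])=0$ for $m\ne0$ and the thick subcategory $\thick T$ generated by $T$ is the whole category.

\begin{theorem}[{Keller \cite[Theorem 4.3]{Ke}, see also \cite{IT}}]\label{thm:Ke}
If the stable category of a Frobenius category is Krull-Schmidt and has a tilting object $T$, then it is triangle equivalent to $\mathcal K^{\mathrm b}(\proj\End(T)^\op)$.
\end{theorem}

\begin{theorem}\label{thm:graded}\
\begin{enumerate}
\item For every tagged triangulation $\sigma$, the module $T_\sigma$ lifts to a tilting object of $\uCM^\ZZ\Lambda$.
\item The category $\uCM^\ZZ\Lambda$ is triangle equivalent to $\Db(KQ)$, with $Q$ of type $D_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Sides vanish in the stable category, so we only consider lifts of arcs. By \eqref{eq:syz}, the suspension adds $n-1$ to the integer entries of a symbol and reverses tags. We have $\uHom_\ZZ(M_a,M_b[m])=\Ext^1_\ZZ(M_a,M_b[m-1])$, so Proposition \ref{prop:ext} gives
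\begin{equation}\label{eq:window}
\uHom_\ZZ(M_a,M_b[m])\neq0\quad\Longrightarrow\quad0\le b_1-a_1+m(n-1)\le n-2.
\end{equation}

(1) If $\sigma$ has a chord, let $(i,j)$ be a shortest one and put $k=i+1$. Then no arc of $\sigma$ meets $P_k$. If $\sigma$ has no chord, let $k$ be any integer. Let $\widetilde T$ be the sum of the $M_a$ over the lifts $a$ of edges of $\sigma$ with $k-n<a_1\le k$. It is a lift of $T_\sigma$.

Suppose that $\uHom_\ZZ(M_a,M_b[m])\ne0$ for two summands of $\widetilde T$ and some $m\ne0$. We have $m\ne1$ by Theorem \ref{thm:ct}. Since $|b_1-a_1|\le n-1$, condition \eqref{eq:window} forces $m=-1$, $b_1=k$ and $a_1=k-n+1$. By the choice of $k$, there is then no chord in $\sigma$. So $a$ and $b$ are radii at different vertices, and they have the same tag. But then $M_a$ and $M_b[-1]$ have opposite tags, contradicting Lemma \ref{lem:hom}.

It remains to show that $\widetilde T$ generates. Let $c$ be a lift of any arc with $c_1=k$. Take a triangle
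\[
V\to U\to M_c\to V[1]
\]
in which $U\to M_c$ is a right $\add\widetilde T$-approximation. If $a$ lifts an arc of $\sigma$ and $M_a\notin\add\widetilde T$, then \eqref{eq:window} gives
\[
\uHom_\ZZ(M_a,M_c)=0\qquad\text{and}\qquad\uHom_\ZZ(M_c,M_a[1])=0 .
\]
By the first equality, $\uHom_\ZZ(M_a,U)\to\uHom_\ZZ(M_a,M_c)$ is onto for every lift $a$ of an arc of $\sigma$. As $\Ext^1_\ZZ(M_a,U)=0$, we get $\Ext^1_\Lambda(T_\sigma,V)=0$. By Theorems \ref{thm:class} and \ref{thm:ct}, $V$ is a sum of modules attached to such lifts. By the second equality, a summand $M_a\notin\add\widetilde T$ of $V$ would also be a summand of $U$, which is impossible. So $V\in\add\widetilde T$, and $M_c\in\thick\widetilde T$.

Next, for every lift $(p+1,s)$ of an arc, \eqref{I} and the tag symmetry give an exact sequence
\[
0\to M_{p,p+2}\to M_{p,s}\oplus M_{p+1,p+2}\to M_{p+1,s}\to0 .
\]
The module $M_{p+1,p+2}$ is projective. By induction, $\thick\widetilde T$ contains every $M_c$ with $c_1\ge k$. Every indecomposable object has a suspension of this form, so $\widetilde T$ is tilting.

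(2) The category $\uCM^\ZZ\Lambda$ is Krull-Schmidt, by Theorem \ref{thm:class} and \eqref{eq:weight}. Take $\sigma=\sigma_0$. For lifts $a$ and $b$ of its arcs, $b_1-a_1$ is a multiple of $n$. So $\uHom_\ZZ(M_a,M_b)=0$ unless $a_1=b_1$, by \eqref{eq:window}. With \eqref{eq:cover} and \eqref{eq:fan}, this gives
\[
\uEnd_\ZZ(\widetilde T)^\op\cong\uEnd_\Lambda(T_{\sigma_0})^\op\cong KQ .
\]
Theorem \ref{thm:Ke} now yields $\uCM^\ZZ\Lambda\simeq\mathcal K^{\mathrm b}(\proj KQ)\simeq\Db(KQ)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKM} K.~Baur, A.~King and B.~Marsh.
Dimer models and cluster categories of Grassmannians.
\emph{Proc. Lond. Math. Soc. (3)}, 113:213--260, 2016.

\bibitem{BPV} K.~Baur, A.~Pasquali and D.~Velasco.
Orbifold diagrams. arXiv:2010.13812.

\bibitem{BIRS} A.~B. Buan, O.~Iyama, I.~Reiten and D.~Smith.
Mutation of cluster-tilting objects and potentials.
\emph{Amer. J. Math.}, 133:835--887, 2011.

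\bibitem{BIY} R.-O. Buchweitz, O.~Iyama and K.~Yamaura.
Tilting theory for Gorenstein rings in dimension one. arXiv:1803.05269.

\bibitem{CB} W.~Crawley-Boevey.
On the exceptional fibres of Kleinian singularities.
\emph{Amer. J. Math.}, 122:1027--1037, 2000.

\bibitem{DLA} L.~Demonet and X.~Luo.
Ice quivers with potential associated with triangulations and Cohen-Macaulay modules over orders.
\emph{Trans. Amer. Math. Soc.}, 368, 2016. arXiv:1307.0676.

\bibitem{DL} L.~Demonet and X.~Luo.
Ice quivers with potential arising from once-punctured polygons and Cohen-Macaulay modules.
\emph{Publ. Res. Inst. Math. Sci.}, 52, 2016. arXiv:1404.7269.

\bibitem{FST} S.~Fomin, M.~Shapiro and D.~Thurston.
Cluster algebras and triangulated surfaces. I. Cluster complexes.
\emph{Acta Math.}, 201:83--146, 2008.

\bibitem{HI} N.~Hanihara and O.~Iyama.
Enhanced Auslander-Reiten duality and Morita theorem for singularity categories. arXiv:2209.14090.

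\bibitem{IT} O.~Iyama and R.~Takahashi.
Tilting and cluster tilting for quotient singularities.
\emph{Math. Ann.}, 356:1065--1105, 2013.

\bibitem{JKS} B.~T. Jensen, A.~King and X.~Su.
A categorification of Grassmannian cluster algebras.
\emph{Proc. Lond. Math. Soc. (3)}, 113:185--212, 2016.

\bibitem{Ke} B.~Keller.
Deriving DG categories.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 27:63--102, 1994.

\bibitem{KR} B.~Keller and I.~Reiten.
Acyclic Calabi-Yau categories. With an appendix by M.~Van den Bergh.
\emph{Compos. Math.}, 144:1332--1348, 2008.

\bibitem{LF} D.~Labardini-Fragoso.
Quivers with potentials associated to triangulated surfaces.
\emph{Proc. Lond. Math. Soc. (3)}, 98:797--839, 2009.

\bibitem{Mu} D.~Murfet.
Residues and duality for singularity categories of isolated Gorenstein singularities.
\emph{Compos. Math.}, 149, 2013. arXiv:0912.1629.

\bibitem{QZ} Y.~Qiu and Y.~Zhou.
Cluster categories for marked surfaces: punctured case.
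\emph{Compos. Math.}, 153, 2017. arXiv:1311.0010.

\bibitem{Sch} R.~Schiffler.
A geometric model for cluster categories of type $D_n$.
\emph{J. Algebraic Combin.}, 27:1--21, 2008.

\end{thebibliography}

\end{document}
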